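# Screening the heavy sfermions of a Non Standard Supersymmetric Spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

With light stops and a 125 GeV Higgs boson, two-loop gauge corrections limit the mass $\hat m$ of the first two generations of sfermions to 15–30 TeV. We construct renormalizable, weakly coupled theories with $N$ copies of $SU(3)$ and of $SU(2)$ in which the corrections from these groups start at $2N$ loops. The soft masses of the fields that break the extended group are absorbed into Fayet–Iliopoulos terms, so the massive vector multiplets are supersymmetric at tree level. At leading logarithmic order the gauge corrections allow $\hat m\simeq100$, 215 and 320 TeV for $N=2$, 3 and 4, with no degeneracy among the heavy sfermions. The sector that generates the light Yukawa couplings is treated only through estimates. These allow about 100 TeV in a two-site example and indicate a ceiling near 300 TeV.

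## 1 Motivations

Heavy sfermions of the first two generations alleviate the supersymmetric flavour and CP problems. At two loops, however, they destabilize the Fermi scale [2] and drive the stops tachyonic [3,4].

Lodone and collaborators [1] showed that $\lambda$SUSY allows $\hat m=20$–$30$ TeV at 10% finetuning, provided that $m_h=200$–$300$ GeV. The gauge extensions they examined made the bound stronger. They also estimated that kaon mixing needs about 120 TeV if both chiralities have Cabibbo-sized mixings and sizable phases. The heavy Higgs boson is now excluded, so the problem has to be reconsidered.

The perturbative constructions known to us remain at a few tens of TeV:

- Vector-like matter with negative soft masses cancels the two-loop logarithm. A finite correction to the squared stop masses remains, at least $0.24\%$ of $\hat m^2$ in the examples of [5] without holomorphic soft terms.
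- Current studies of the natural MSSM use values such as $\hat m=30$ TeV [6].
- The two-site models of [7,8], based on [9], put the third generation and the first two under different gauge groups. Their link fields have soft masses comparable to $\hat m$, which reach the stops at one loop [10]. Ref. [7] keeps $\hat m\lesssim20$ TeV.

Masses above 1000 TeV are possible with a warped extra dimension, or with the strongly coupled sector assumed to be dual to it [11]. We do not reach those values. Our question is what can be achieved in a renormalizable theory that stays perturbative, which is the setting of [1–8].

The closest idea is that of Arkani-Hamed, Cohen and Georgi [12], who found that supersymmetry breaking which involves $N$ non-Abelian sites is suppressed by $2N$ loops in the *unbroken* phase (see also [13]). They noted that the suppression is lost once the link fields take vevs, as they must if the Standard Model is to emerge.

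We show that the full suppression can be kept in the Higgs phase, without tuning the link masses. Each link is broken at the scale of its own radiative mass, and each is stabilized by a $U(1)$ $D$-term. That a $D$-term cancels the soft mass of a condensing field is familiar [14]. Its use here raises the loop order from $N+1$ to $2N$.

Section 2 fixes the naturalness criteria. The models are defined in Section 3, and their radiative corrections are derived in Section 4. Section 5 gives the bounds, and Section 6 discusses the light Yukawa couplings.

## 2 Naturalness and colour conservation: a summary

Let $a=g^2/16\pi^2$. Without gaugino masses, Yukawa couplings and $U(1)$ tadpoles, the soft masses obey [15]

$$
\frac{dm_i^2}{d\log\mu}=8\sum_G a_G^2\,C_G(i)\,S_G,\qquad S_G=\sum_j T_G(j)\,m_j^2, \tag{1}
$$

where $C$ is the Casimir and $T$ the Dynkin index. Two heavy generations give $S=4\hat m^2$ for $SU(3)$ and $SU(2)$, and $S=\frac{20}{3}\hat m^2$ for hypercharge. For unequal masses, $\hat m^2$ stands for the corresponding weighted mean.

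With $M$ the scale at which the soft terms are generated and $L=\log(M/\hat m)$,

$$
\delta m_H^2=-\left(24a_2^2+\tfrac{40}{3}a_Y^2\right)L\,\hat m^2,\qquad
\delta m_{\tilde t}^2\simeq-\tfrac{128}{3}\,a_3^2\,L\,\hat m^2 . \tag{2}
$$

Extra doublets and singlets cannot reduce the effect of the first term. Let $u$ be the vector of doublet vevs and $\mathcal M^2$ the scalar mass matrix. A common shift $\delta m_H^2$ moves the minimum by $-\delta m_H^2\,\mathcal M^{-2}u$, so

$$
\frac{\delta v^2}{v^2}=-2\,\delta m_H^2\sum_i\frac{\kappa_i^2}{m_i^2}.
$$

Here $\kappa_i$ is the coupling of the $i$-th scalar to $WW$ in Standard Model units. All the terms have the same sign, and the observed boson has $\kappa\simeq1$.

As in [1], we impose one condition on the electroweak term and one on the stops:

$$
\frac{2|\delta m_H^2|}{m_h^2}\le10,\qquad |\delta m_{\tilde t}^2|\le(1.5\ \text{TeV})^2 . \tag{3}
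$$

The first is 10% finetuning [16], that is $|\delta m_H^2|\le0.078\ \text{TeV}^2$. The second keeps the correction below roughly the stop mass that the LHC requires anyway. The few per cent tuning implied by such stops is a separate problem, which we do not address.

We take $L=2$ and the couplings at about 20 TeV,

$$
a_3=5.7\times10^{-3},\qquad a_2=2.55\times10^{-3},\qquad a_Y=8.7\times10^{-4}. \tag{4}
$$

The two conditions give $\hat m\le15$ TeV and $\hat m\le28$ TeV. For $m_h=250$ GeV the first would become 31 TeV, in agreement with [1].

## 3 Definition of the framework

### 3.1 The chain

Each factor $SU(n)$, with $n=3,2$, is replaced by

$$
SU(n)_1\times\dots\times SU(n)_N\times U(1)_1\times\dots\times U(1)_{N-1}.
$$

The third generation and the Higgs doublets are at site 1, with an NMSSM singlet if one is needed for $m_h$. The first two generations are at site $N$. All these fields are neutral under the new $U(1)$ factors.

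Link $k$ consists of three $n\times n$ matrices of chiral superfields:

| | $SU(n)_k$ | $SU(n)_{k+1}$ | $U(1)_k$ |
|---|---|---|---|
| $\Sigma_k$ | $n$ | $\bar n$ | $+1$ |
| $\bar\Sigma_k$ | $\bar n$ | $n$ | $-1$ |
| $A_k$ | $n\otimes\bar n$ | $1$ | $0$ |

The links are vector-like, so there are no gauge anomalies. The superpotential is

$$
W=\sum_k\lambda_k\,\mathrm{Tr}\,(\bar\Sigma_kA_k\Sigma_k). \tag{5}
$$

In perturbation theory it preserves an $R$ symmetry with $R(A_k)=2$. For each $k$ it also preserves a charge equal to $+1$ on $\bar\Sigma_k$ and $-1$ on $A_k$. All the link fields have soft masses, and $U(1)_k$ has coupling $e_k$ and a Fayet–Iliopoulos term $\xi_k$.

We make the following assumptions.

- Gaugino masses, trilinear terms and the input soft masses at site 1 are at the TeV scale. We drop them when computing the terms proportional to $\hat m^2$.
- The $U(1)$ factors have no kinetic mixing at $M$.
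- The soft masses of link $k$ and $\xi_k$ are of order

$$
m_k^2\sim a^{2(N-k)}\,\hat m^2 . \tag{6}
$$

Section 4 shows that (6) is also the size of the radiative corrections to these parameters, so this assumption is not a tuning.

### 3.2 The vacuum

Define $\tilde\xi_k=\xi_k-m_{\Sigma_k}^2/e_k^2$ and $\tilde m_k^2=m_{\Sigma_k}^2+m_{\bar\Sigma_k}^2$. Up to a constant,

$$
\frac{e_k^2}{2}\left(|\Sigma_k|^2-|\bar\Sigma_k|^2-\xi_k\right)^2+m_{\Sigma_k}^2|\Sigma_k|^2+m_{\bar\Sigma_k}^2|\bar\Sigma_k|^2
=\frac{e_k^2}{2}\left(|\Sigma_k|^2-|\bar\Sigma_k|^2-\tilde\xi_k\right)^2+\tilde m_k^2|\bar\Sigma_k|^2 . \tag{7}
$$

On the right-hand side $\Sigma_k$ has no soft mass, whatever the size or sign of $m_{\Sigma_k}^2$.

We work in the open region $\tilde\xi_k,\ \tilde m_k^2,\ m_{A_k}^2>0$. Before electroweak breaking, the potential is then a sum of non-negative terms. It vanishes only if $\bar\Sigma_k$, $A_k$ and the matter scalars do.

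The $D$-term of site $N$ then requires $\Sigma_{N-1}^\dagger\Sigma_{N-1}\propto\mathbb 1$. The other $D$-terms impose the same on $\Sigma_{N-2},\dots,\Sigma_1$ in turn. Up to gauge transformations, the global minimum is therefore

$$
\langle\Sigma_k\rangle=v_k\mathbb 1,\qquad n\,v_k^2=\tilde\xi_k,\qquad\langle\bar\Sigma_k\rangle=\langle A_k\rangle=0 . \tag{8}
$$

The diagonal $SU(n)$ is unbroken. All of $\Sigma_k$ is eaten, while $\bar\Sigma_k$ and $A_k$ pair up with mass $\lambda_kv_k$.

In the form (7), every $F$- and $D$-term vanishes at the minimum. Hence *supersymmetry is broken at tree level only by the masses of $\bar\Sigma_k$, of $A_k$ and of the heavy sfermions*. These fields have no vev and carry conserved charges.

Let $g_k$ be the coupling of site $k$, and define $1/\bar g_k^2=\sum_{i\ge k}1/g_i^2$. Then $\bar g_1$ is the Standard Model coupling. The vevs are hierarchical, so the heavy vectors have masses

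$$
M_k^2\simeq(g_k^2+\bar g_{k+1}^2)\,v_k^2 .
$$

### 3.3 Hypercharge

Two sites are enough for hypercharge, one for the third generation and the Higgs doublets and one for the other generations. They have equal couplings. They are linked by singlets $\phi,\phi^c$ of charges $\pm(\frac12,-\frac12)$, with positive soft masses and $W\propto s(\phi\phi^c-w^2)$.

Each of the two binos receives a TeV-scale Dirac mass $m_D$ with a singlet $Z$ [17]. This operator contains a term proportional to $m_D(Z+Z^*)D$. If $Z$ has no other mass or interaction, its equation of motion gives $\langle D\rangle=0$ to all orders.

Hypercharge tadpoles then shift $Z$ and leave the scalar masses unchanged. The condition $\mathrm{Tr}(Ym^2)=0$ used in [1] is no longer needed.

## 4 Radiative corrections

### 4.1 The loop order

Call the matter at site 1 "link 0" and the heavy generations "link $N$", with $m_N=\hat m$. We claim that, for $k>j$, the scale $m_k$ contributes to the masses of link $j$ as

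$$
\delta m_j^2=O\!\left(a^{2(k-j)}\right)m_k^2, \tag{9}
$$

up to logarithms.

We integrate out one scale at a time. The symmetries of Section 3.1 allow no relevant operators other than scalar masses and Fayet–Iliopoulos terms. Positive powers of the higher scales therefore enter only through these parameters. At step $k$ we set the smaller masses and vevs to zero, since their effects are included at later steps.

Everything from site $k$ onwards then enters through connected Green functions of the vector multiplet of site $k$, which we call blobs. The blobs are covariant under the unbroken diagonal group of sites $k,\dots,N$. A graph for $\delta m_j^2$ that depends on $m_k$ must contain a blob. Its loops are counted in three steps.

1. **One blob contains a loop.** By charge conservation, $\bar\Sigma$, $A$ and the heavy generations occur inside a blob only in closed loops. By Section 3.2, tree-level blobs are therefore those of a supersymmetric theory in a supersymmetric vacuum. The graphs that contain only such blobs sum to zero.

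2. **Each intermediate link gives a loop.** The graph is connected, so it contains $\Sigma_i$ or $\bar\Sigma_i$ lines for every $j<i<k$. These lines close, because $U(1)_i$ is unbroken at this step. This gives $k-j-1$ loops.

3. **Each site gives a further loop.** Trace over the external indices. Shrink to a point each blob, each closed link loop, and each connected set of charged lines of link $j$. Now consider the adjoint lines of a site $i$ with $j<i\le k$. There is at least one, by connectedness. If they contained no cycle, some point would have exactly one of them attached. The graph would then vanish, since a single adjoint index cannot form an invariant. The cycles of different sites share no line, so they give $k-j$ independent loops of the shrunk graph.

The loop number of a graph is that of the shrunk graph plus those of the shrunk parts. The total is at least $1+(k-j-1)+(k-j)=2(k-j)$, which proves (9). The tadpole for $\xi_j$ requires a closed loop of link $j$, so it obeys the same bound.

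With several chains present, a graph must run along at least one of them, and the count applies to that one. The hypercharge path is evaluated in Section 4.3.

Inserting (6) in (9), every $k$ contributes at the same order, $a^{2(N-j)}\hat m^2$. The hierarchy (6) is thus radiatively stable, and the contribution of the chain to the light fields is

$$
\boxed{\ \delta m_H^2,\ \ \delta m_{\tilde t}^2\ =\ O\!\left(a^{2N}\right)\hat m^2\ } \tag{10}
$$

### 4.2 The threshold at a link

Below $\hat m$ the fermions of the first two generations have no partners. The far group, made of sites $k+1,\dots,N$, then has different gauge, gaugino and $D$-term couplings $g_V,g_\lambda,g_D$ [18]. The three components of the massive multiplet have masses

$$
M_V^2=(g_k^2+g_V^2)v_k^2,\qquad M_\lambda^2=(g_k^2+g_\lambda^2)v_k^2,\qquad M_D^2=(g_k^2+g_D^2)v_k^2+\delta .
$$

We have allowed for an extra squared mass $\delta$ of the hermitian adjoint scalar in the link.

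The Euclidean propagators of the vector (in Landau gauge), the gaugino and the $D$ field of site $k$ equal their unbroken forms multiplied by

$$
F_x=1-\frac{g_k^2v_k^2}{p^2+M_x^2},\qquad x=V,\lambda,D .
$$

A scalar in the fundamental of site $k$, with $C=(n^2-1)/2n$, receives the finite one-loop mass

$$
\delta m^2=Cg_k^2\int\!\frac{d^4p}{(2\pi)^4}\,\frac{3F_V-4F_\lambda+F_D}{p^2}
=\frac{C\,g_k^4\,v_k^2}{16\pi^2}\,\log\frac{M_V^6M_D^2}{M_\lambda^8}. \tag{11}
$$

From now on we write $b_k=g_k^2/16\pi^2$ and $\bar b_k=\bar g_k^2/16\pi^2$ for the loop factors of the chain.

For the usual links, whose vev is fixed by an $F$-term, $\delta=2m_\Sigma^2$. Equation (11) then gives the known one-loop term [10],

$$
\delta m^2\simeq2C\,(b_k-\bar b_k)\,m_\Sigma^2 . \tag{12}
$$

A chain of such links gains only one loop per site, and reaches $N+1$ loops in total. In our vacuum $\delta=0$ by (7).

What remains is the mismatch of the couplings. The unpartnered fermions have total index 4 and renormalize only $g_V$. Inverse squared couplings add at each Higgsing, so the mismatch is carried along the chain. With $\ell_k=\log(\hat m/M_k)$,

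$$
\frac1{g_V^2}-\frac1{g_\lambda^2}=\frac1{g_V^2}-\frac1{g_D^2}=\frac23\cdot4\cdot\frac{\ell_k}{8\pi^2}.
$$

Expanding (11) to first order gives

$$
\delta m^2=-16\,C\,\bar b_k^{\,2}\,M_k^2\,\ell_k . \tag{13}
$$

This is a two-loop effect, as (9) requires.

### 4.3 Leading logarithms

By (1), the last link receives a correction $-m_{N-1}^2$, where

$$
m_{N-1}^2=32\,C\,b_N^2\,L\,\hat m^2 . \tag{14}
$$

Between $M$ and $M_k$, link $k$ drives link $k-1$ through $S_k=\frac n2(m_{\Sigma_k}^2+m_{\bar\Sigma_k}^2)$. We take $\lambda_k\lesssim0.5$ and neglect its effects. We also neglect $m_{A_k}^2$, whose radiative size is then about a tenth of $m_k^2$ or less.

Iterating (1) $N$ times gives the highest power of $L$ in the light masses:

$$
\delta m_0^2\supset(-1)^N\,32\,C\,b_N^2\prod_{k=1}^{N-1}\left(8Cn\,b_k^2\right)\frac{L^N}{N!}\,\hat m^2 .
$$

This term is generated above $\hat m$, where the chain is unbroken, and it does not vanish. The order in (10) is therefore exactly $2N$.

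For a numerical bound, let $m_k^2$ bound the running masses of $\Sigma_k$ and $\bar\Sigma_k$ at all scales, and write $M_k^2=\rho\,m_k^2$. Adding the absolute values of the running and of the threshold (13),

$$
m_{k-1}^2=\Big[\,8Cn\,b_k^2\,(L+\ell_k)+16\,C\rho\,\bar b_k^{\,2}\,\ell_k\Big]\,m_k^2 . \tag{15}
$$

The recursion starts from (14) and ends with a bound $m_0^2$ on the correction to the stop or Higgs mass. It uses no cancellation. It also covers the input masses needed to make $\tilde m_k^2$ positive, since these need only be as large as the negative corrections they offset.

For hypercharge, (1) gives $|m_\phi^2|=\frac{160}{3}a_Y^2L\hat m^2$. Equation (12), with $C\to Y^2=\frac14$, then gives

$$
|\delta m_H^2|=\tfrac{80}{3}\,a_Y^3\,L\,\hat m^2=3.5\times10^{-8}\,\hat m^2 . \tag{16}
$$

This is a three-loop term, but alone it would allow $\hat m$ above 1000 TeV. The hypercharge analogue of (13) is $\frac{20}{3}a_Y^2M_{Z'}^2\log(\hat m/M_{Z'})$, about $0.002\ \text{TeV}^2$ for $M_{Z'}=10$ TeV.

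## 5 Naturalness bounds on the first and second generation

We take equal couplings along each chain, so that $b_k=Na$ and $\bar b_k=Na/(N-k+1)$, with $a=a_3$ or $a_2$. We neglect their running. The one-loop coefficients are small: $(-1,0,\dots,0,-2)$ for colour and $(1,0,\dots,0)$ for $SU(2)$. The largest coupling used is $\alpha=0.29$.

We set $\rho=4$ and $e_k^2=(g_k^2+\bar g_{k+1}^2)/n\rho$. A soft mass $m_k^2$ then shifts $M_k^2$ by its own size, so the vevs are not tuned. This gives $e_k^2\le0.6$, and the $U(1)$ factors stay perturbative up to $M$.

Equations (3), (4), (14) and (15) give the following.

| Group | $N$ | $m_{N-1}^2\to\dots\to m_0^2$, in units of $\hat m^2$ | $\hat m_{\max}$ (TeV) | $M_1$ (TeV) |
|---|---|---|---|---|
| $SU(3)$ | 1 | $2.8\times10^{-3}$ | 28 | – |
| | 2 | $1.1\times10^{-2}\to2.1\times10^{-4}$ | 100 | 22 |
| | 3 | $2.5\times10^{-2}\to9.2\times10^{-4}\to4.8\times10^{-5}$ | 215 | 13 |
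| | 4 | $4.4\times10^{-2}\to2.5\times10^{-3}\to2.1\times10^{-4}\to2.1\times10^{-5}$ | 320 | 9 |
| $SU(2)$ | 1 | $3.1\times10^{-4}$ | 15 | – |
| | 2 | $1.2\times10^{-3}\to2.8\times10^{-6}$ | 160 | 11 |

The electroweak limits include the hypercharge terms.

With three $SU(2)$ sites the recursion gives $m_1^2=1.3\times10^{-5}\hat m^2$, and $\rho=4$ would make the lightest new vector too light. We therefore raise $M_1$ to 10 TeV through $\xi_1$. At $\hat m=600$ TeV the running, the threshold (13) and hypercharge contribute $0.020$, $0.032$ and $0.015\ \text{TeV}^2$. Their sum satisfies (3), so three weak sites suffice for every colour entry in the table.

The gauge corrections thus allow

$$
\hat m\simeq100,\quad215,\quad320\ \text{TeV}\qquad\text{for }N=2,\ 3,\ 4 . \tag{17}
$$

The same criteria give 15 TeV in the MSSM or in $\lambda$SUSY.

Two comments are needed. First, non-logarithmic terms are omitted, and some of them depend on the mediation sector. Since $L+\ell_k$ is only between 3 and 6, each step of (15) is uncertain by tens of per cent.

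Second, the colour factors are large, so the numerical gain is smaller than the loop counting suggests. Adding the absolute value of (12) to (15), as for conventional links, gives about 75 and 190 TeV for $N=2$ and 4. The supersymmetric vacuum accounts for a factor of 1.3–1.7 in (17). The rest comes from breaking each link at its own radiative scale.

## 6 Yukawa couplings of the light fermions

The light Yukawa couplings have been zero so far. We now describe one way to generate them. The numbers in this section are estimates.

The vevs (8) leave discrete symmetries that forbid these couplings. To break them, add to link $k$ two singlets $\eta,\eta^c$ of $U(1)_k$ charges $\pm1$, with $W\propto s(\eta\eta^c-w_k^2)$ as in [19]. Their soft masses are of order $m_k^2$, and are taken positive after the shift (7). The potential outside the square in (7) fixes their vevs, and $v_k$ adjusts so that the square still vanishes.

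Equation (10) survives this addition. A singlet line in a tree-level blob needs at least two adjoint legs on each side. Such a blob has at least four legs, and so supplies an extra cycle in step 3 in place of the loop of step 1.

The Higgs doublet $P_0=H_u$ is carried to the far site by vector-like doublets, as in [8]:

$$
W=\sum_{r=1}^{R}\left(h_r\Phi_rP_{r-1}+\mu_rP_r\right)\bar P_r+y'\,Q_2\,u_2^c\,P_R .
$$

For two sites $R=3$, and the $\Phi_r$ are $\Sigma$, an $\eta$ field and a hypercharge link. The light doublet has a component $\theta_r=\prod_{q\le r}|h_q\langle\Phi_q\rangle/\mu_q|$ along $P_r$, and $y_c=y'\theta_R$. Similar chains for $H_d$ and $b^c$, the latter with a hypercharge link of charge $1/3$, give the down-type masses and $V_{cb}$.

The mixing adds $\sum_r\theta_r^2m_{P_r}^2$ to the Higgs mass. One part of this sum does not depend on how $y_c$ is shared between $y'$ and $\theta_R$. Since $dm_{P_R}^2/d\log\mu=12y'^2\hat m^2/16\pi^2$,

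$$
|\delta m_H^2|=\frac{12\,y_c^2}{16\pi^2}\,L\,\hat m^2\simeq1\times10^{-6}\,\hat m^2 \tag{18}
$$

for $y_c=2.5\times10^{-3}$. This mechanism therefore cannot go beyond $\hat m\simeq290$ TeV.

The other terms depend on the parameters. As an example, take $N=2$, $\theta_r=(0.02,\,0.014,\,0.01)$, $y'=0.25$ and $h_1=0.04$.

- With $|m_{P_r}^2|\le2m_1^2$, the gauge-induced part of the sum is below $2\times10^{-6}\hat m^2$.
- The one-loop term from $h_1$ is about $(4h_1^2/16\pi^2)\,2m_1^2\,(L+\ell_1)\simeq5\times10^{-7}\hat m^2$.

Together with (18) and the gauge term, these give about $6\times10^{-6}\hat m^2$, which satisfies (3) at $\hat m=100$ TeV. We have not worked out the flavour sector of the longer chains.

## 7 Concluding remarks

The two-loop bounds on the first two generations are not a general property of perturbative supersymmetric theories. If the links of a gauge chain are stabilized by $D$-terms at their radiative scales, the colour and weak corrections start at exactly $2N$ loops. At leading logarithmic order the gauge bound moves to 100–320 TeV with $m_h=125$ GeV, compared with the 20–30 TeV obtained in [1] with a Higgs boson twice as heavy. At the upper end, the charm Yukawa coupling matters as much as the gauge interactions.

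The costs are a large gauge group, a low scale $M$, and the loss of manifest unification. The hierarchy (6) of the inputs is radiatively stable, but we have not derived it from a mediation sector. A complete model must also break the accidental global symmetries of the links, and must be tested against flavour data, including the exchange of the heavy vectors.

The mechanism predicts massive colour-octet and weak-triplet vectors that couple differently to the third generation and to the first two. In the examples above their masses are about 10–20 TeV, and by (13) they cannot be decoupled without spoiling naturalness.

## Bibliography

[1] P. Lodone, *A motivated non standard supersymmetric spectrum*, PhD thesis, arXiv:1112.2178; R. Barbieri, E. Bertuzzo, M. Farina, P. Lodone, D. Pappadopulo, arXiv:1004.2256.

[2] S. Dimopoulos, G. F. Giudice, hep-ph/9507282.

[3] N. Arkani-Hamed, H. Murayama, hep-ph/9703259.

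[4] K. Agashe, M. Graesser, hep-ph/9801446.

[5] J. Hisano, K. Kurosawa, Y. Nomura, hep-ph/0002286.

[6] H. Baer, V. Barger, D. Sengupta, arXiv:2607.05648.

[7] N. Craig, D. Green, A. Katz, arXiv:1103.3708.

[8] N. Craig, S. Dimopoulos, T. Gherghetta, arXiv:1203.0572. This paper also gauges an extra $U(1)$ acting on the links, in order to lift a flat direction. Its massive multiplets remain split by the link soft masses.

[9] C. Csáki, J. Erlich, C. Grojean, G. Kribs, hep-ph/0106044; H.-C. Cheng, D. E. Kaplan, M. Schmaltz, W. Skiba, hep-ph/0106098.

[10] A. De Simone, J. Fan, M. Schmaltz, W. Skiba, arXiv:0808.2052.

[11] T. Gherghetta, A. Pomarol, hep-ph/0302001; R. Sundrum, arXiv:0909.5430; T. Gherghetta, B. von Harling, N. Setzer, arXiv:1104.3171.

[12] N. Arkani-Hamed, A. G. Cohen, H. Georgi, hep-th/0109082.

[13] A. Falkowski, C. Grojean, S. Pokorski, hep-ph/0203033.

[14] Y. Kawamura, H. Murayama, M. Yamaguchi, hep-ph/9406245; N. Arkani-Hamed, M. Dine, S. P. Martin, hep-ph/9803432.

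[15] S. P. Martin, M. T. Vaughn, hep-ph/9311340. We use the form given in eq. (2) of [5].

[16] R. Barbieri, G. F. Giudice, Nucl. Phys. B 306 (1988) 63.

[17] P. J. Fox, A. E. Nelson, N. Weiner, hep-ph/0206096.

[18] H.-C. Cheng, J. L. Feng, N. Polonsky, hep-ph/9706438; E. Katz, L. Randall, S. Su, hep-ph/9801416.

[19] P. Batra, A. Delgado, D. E. Kaplan, T. M. P. Tait, hep-ph/0309149.
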